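\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[$\ell^p$-spaces in subsymmetric sequence spaces]{The sets of $\ell^p$-spaces symmetrically finitely represented in subsymmetric sequence spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a space with a $1$-subsymmetric basis, and let $\F(X)$ be the set of $p$ such that successive copies of one vector span $\ell^p_n$ almost isometrically for every $n$. Astashkin proved that $\F(X)$ is the Boyd interval $[1/\beta_X,1/\alpha_X]$ if $X$ is symmetric and of fundamental type. We describe $\F(X)$ with neither assumption. It is the union of $[1/\beta_X,1/\mu_X]$, where $\mu_X$ is the lower fundamental index, and a closed subset of $[1/\mu_X,\infty]$ with maximum $1/\alpha_X$, and it is determined by an explicit index formula. For every fundamental function not equivalent to that of $c_0$ or $\ell^1$, we find all the sets that occur. In particular, every nonempty compact subset of $(1,\infty)$ is $\F(X)$ for a uniformly convex $X$. The gaps of $\F(X)$ admit a sharp bound in terms of an index of asymmetry of the basis.
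\end{abstract}

\maketitle

\section{Introduction.}

If a basis is invariant under spreading, then local copies of some $\ell^p$ can be generated by translates of a single vector. This paper is about the set of exponents $p$ for which this happens. We start with the terminology.

By a {\it subsymmetric sequence space} we mean a real Banach space in which the unit vectors $e_i$ form a normalized $1$-unconditional basis, isometrically equivalent to each of its subsequences. Finitely supported vectors are viewed as finite strings, and $x\oplus y$ is the string $x$ followed by the string $y$.

\begin{defin}\label{def1}
Let $X$ be a subsymmetric sequence space and $1\le p\le\infty$. The space $\ell^p$ is {\it symmetrically block finitely represented} in $X$ if for every $C>1$ and $n\in\N$ there are finitely supported vectors $x_1=\dots=x_n$ such that
\begin{equation}\label{rep}
C^{-1}\|\xi\|_p\le\|\xi_1x_1\oplus\dots\oplus\xi_nx_n\|_X\le C\|\xi\|_p,\qquad \xi\in\R^n.
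\end{equation}
We write $\F(X)$ for the set of such $p$, and put
$$\Sigma(X):=\{1/p:\,p\in\F(X)\}\subset[0,1].$$
If \eqref{rep} is required only for some $C$ independent of $n$, we get the set $\F_c(X)$. If, in addition, the $x_i$ are only required to be {\it equimeasurable} (their nonzero entries agree up to a permutation), we get the set $\F_e(X)$.
\end{defin}

Thus $\F(X)\subset\F_c(X)\subset\F_e(X)$. In \cite{AOST,FPR}, $\F(X)$ is called the {\it Krivine set} of the basis, after the following form of Krivine's theorem \cite{Kriv} (see \cite{Lem}, and \cite{AOST,FPR} for this formulation).

\begin{theor}\label{Krivine}
$\F(X)\ne\emptyset$ for every subsymmetric sequence space $X$.
\end{theor}

Rosenthal \cite{Ros} located part of this set. Writing $\|\sum_{i=1}^ne_i\|_X=n^{1/s_n}$, he obtained all $p\in[\liminf s_n,\limsup s_n]$, provided that $c_0$ is not finitely represented in $X$. For symmetric spaces Astashkin \cite{A} found a complete answer under a regularity condition. Let $\alpha_X\le\beta_X$ be the Boyd indices and $\mu_X\le\nu_X$ the fundamental indices of $X$ (see Section \ref{indices}). The space is of {\it fundamental type} if $\alpha_X=\mu_X$ and $\beta_X=\nu_X$.

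\begin{theor}[\cite{A}]\label{Ast}
If $X$ is a separable symmetric sequence space of fundamental type, then $\F(X)=\F_c(X)=[1/\beta_X,1/\alpha_X]$.
\end{theor}

Function spaces of fundamental type are treated in \cite{A2,AC}. It is also suggested in \cite{A} that estimates for a dilation operator should govern the problem for general subsymmetric bases. We solve the problem in that generality.

Our first main result, Theorem \ref{formula}, computes $\F(X)$ for every subsymmetric $X$. Let $D_nx:=x\oplus\dots\oplus x$ ($n$ times) and
\begin{equation}\label{rho}
\rho_n^X(\theta):=\inf_{x\ne0}\ \max_{k\in\{1,n,n^2\}}\Big(\frac nk\Big)^{\theta}\frac{\|D_kx\|_X}{\|D_nx\|_X},\qquad\theta\in\R.
\end{equation}
Then $\F(X)=\F_c(X)$, and $\log\rho^X_n(\theta)/\log n$ converges to the distance from $\theta$ to $\Sigma(X)$.

The second main result, Theorem \ref{structure}, says that always
\begin{equation}\label{shape}
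\{\alpha_X\}\cup[\mu_X,\beta_X]\subset\Sigma(X)\subset[\alpha_X,\beta_X],
\end{equation}
and that no gap of $\Sigma(X)$ is longer than a certain index of asymmetry $\gamma_X$. So the conclusion of Theorem \ref{Ast} holds for a subsymmetric space as soon as {\it either} $\alpha_X=\mu_X$ {\it or} $\gamma_X=0$. The interval $[1/\beta_X,1/\mu_X]$ contains Rosenthal's, and no assumption on $c_0$ is needed.

One would now like to have $\Sigma(X)=[\alpha_X,\beta_X]$ for all subsymmetric $X$. This is false. For $1<r<q<\infty$, the norm
\begin{equation}\label{example}
\|x\|=\sup_{A_1<\dots<A_m}\Big(\sum_{k=1}^m\Big(|A_k|^{1/r-1}\sum_{i\in A_k}|x_i|\Big)^q\Big)^{1/q},
\end{equation}
where the $A_k$ are successive nonempty finite sets, has Krivine set $\{r,q\}$. The third main result, Theorem \ref{real}, shows that \eqref{shape} is in fact the only restriction. Let $\phi$ be a quasi-concave function with indices $\mu\le\nu$, such that $\phi(n)\to\infty$ and $\phi(n)/n\to0$. Then {\it the sets $\Sigma(X)$ of the subsymmetric spaces with fundamental function $\phi$ are exactly the closed sets $\Sigma\subset[0,1]$ for which $\Sigma\cap[\mu,1]$ is an interval containing $[\mu,\nu]$}. The spaces constructed there satisfy $\F_e(X)=\F(X)$, so their gaps persist if one allows the blocks to be permuted, as in \cite{A}. In the last section we deduce that every nonempty closed subset of $[1,\infty]$ has the form $\F(X)$, with $X$ uniformly convex if the set omits $1$ and $\infty$.

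Disconnected sets of exponents were found earlier by Beanland, Freeman and Motakis \cite{BFM} for a different notion, the stabilized Krivine set, which concerns arbitrary blocks and involves no invariance under spreading.

Several of our tools are borrowed. Proposition \ref{peak} combines Lemberg's operator \cite{Lem}, the squared geometric sum used in \cite{A} after Kalton \cite{Kal}, and the usual passage from approximate eigenvectors to $\ell^p$ (see \cite[Chapter 11]{AK}, \cite{A}). Three-term inequalities of the kind measured by \eqref{rho} are familiar from expansive and quasi-hyperbolic operators \cite{EH,BT}. The symmetric norms in Lemma \ref{block} are in the spirit of Shimogaki's example \cite{Shi}. Uniform convexity is obtained from a Calder\'on product with $\ell^2$, as in \cite{Pis}.

\section{Preliminaries.}

\subsection{Subsymmetric norms.}
All vectors below lie in the space $c_{00}$ of finitely supported sequences. A norm $N$ on $c_{00}$ is {\it subsymmetric} if $|x|\le|y|$ implies $N(x)\le N(y)$ and if $N$ is unchanged by inserting or deleting zero entries. It is {\it symmetric} if it is also invariant under permutations. Subsymmetric sequence spaces are the completions of $c_{00}$ under subsymmetric norms with $N(e_1)=1$.

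Put $\one_n:=e_1+\dots+e_n$ and $\xi\otimes x:=\xi_1x\oplus\dots\oplus\xi_nx$ for $\xi\in\R^n$. This product is associative, $D_nx=\one_n\otimes x$, and $D_mD_n=D_{mn}$. The sequence $\|D_nx\|$ is nondecreasing, and $\|D_nx\|\le n\|x\|$. The set $\Sigma(X)$ is closed, since $\|\xi\|_p\le n^{|1/p-1/q|}\|\xi\|_q$ on $\R^n$.

We call $\phi:\N\to[1,\infty)$ {\it quasi-concave} if $\phi(1)=1$, $\phi(n)$ is nondecreasing and $\phi(n)/n$ is nonincreasing. The {\it fundamental function} $\phi_X(n):=\|\one_n\|_X$ is quasi-concave, because $n\one_{n+1}$ is a sum of $n+1$ indicators of $n$-element sets. A cyclic shift of $x\in\R^n$ has norm at most $2\|x\|_X$. Averaging the cyclic shifts of $|x|$, we get
\begin{equation}\label{cyclic}
\frac{\phi_X(n)}{n}\|x\|_1\le2\|x\|_X,\qquad x\in\R^n.
\end{equation}

\subsection{Indices.}\label{indices}
For a quasi-concave $\phi$ let
$$
\mu_\phi:=\lim_{n\to\infty}\frac{\log\inf_k\phi(kn)/\phi(k)}{\log n},\qquad
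\nu_\phi:=\lim_{n\to\infty}\frac{\log\sup_k\phi(kn)/\phi(k)}{\log n}.
$$
If $a\in\{0\}\cup(0,\mu_\phi)$ and $b>\nu_\phi$, then for some $C$
\begin{equation}\label{phi}
C^{-1}(l/k)^a\le\phi(l)/\phi(k)\le C(l/k)^b,\qquad k\le l.
\end{equation}
The {\it fundamental indices} $\mu_X,\nu_X$ are those of $\phi_X$. For $x\ne0$ let $\Delta_n(x):=\|D_nx\|_X/\|x\|_X$, and define the {\it Boyd indices} by
$$
\alpha_X:=\lim_{n\to\infty}\frac{\log\inf_x\Delta_n(x)}{\log n},\qquad
\beta_X:=\lim_{n\to\infty}\frac{\log\sup_x\Delta_n(x)}{\log n}.
$$
All four limits exist by monotonicity and super- or submultiplicativity. Directly from the definitions,
\begin{equation}\label{trivial}
0\le\alpha_X\le\mu_X\le\nu_X\le\beta_X\le1,\qquad\Sigma(X)\subset[\alpha_X,\beta_X].
\end{equation}

For symmetric $X$ these are the usual Boyd indices. Indeed, let $\sigma_n$ repeat each entry $n$ times and let $\sigma_{1/n}$ average consecutive groups of $n$ entries. Then $\|\sigma_nx\|=\|D_nx\|$, $\sigma_{1/n}\sigma_n=I$ and $\|\sigma_n\sigma_{1/n}\|=1$. Hence $\|\sigma_n\|=\sup_x\Delta_n(x)$ and $\|\sigma_{1/n}\|^{-1}=\inf_x\Delta_n(x)$.

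Finally, we introduce the {\it index of asymmetry}
$$
\gamma_X:=\limsup_{n\to\infty}\frac1{\log n}\log\sup\Big\{\frac{\Delta_n(x)}{\Delta_n(y)}:\ x,y\ne0\text{ equimeasurable}\Big\}.
$$
It satisfies $0\le\gamma_X\le\beta_X-\alpha_X$ and vanishes if $X$ is symmetric.

\subsection{Marcinkiewicz norms.}
Let $(x_k^*)$ be the nonincreasing rearrangement of $(|x_k|)$, and let $x^{**}(t):=t^{-1}\int_0^tx^*_{\lceil s\rceil}\,ds$ for $t>0$. This is a symmetric norm in $x$ and is nonincreasing in $t$. Also, $(D_nx)^{**}(t)=x^{**}(t/n)$ and $\one_k^{**}(t)=\min(1,k/t)$. For a quasi-concave $\phi$ put
$$M(x):=\sup_{k\in\N}\phi(k)x^{**}(k).$$
Then $M(\one_n)=\phi(n)$ and
\begin{equation}\label{M1}
\inf_j\frac{\phi(jn)}{\phi(j)}\,M(x)\le M(D_nx)\le2\sup_j\frac{\phi(jn)}{\phi(j)}\,M(x).
\end{equation}
For the left inequality take $k=jn$ in the definition of $M(D_nx)$. For the right one note that $\phi(k)x^{**}(k/n)\le2\phi(jn)x^{**}(j)$ with $j=\max(1,\lfloor k/n\rfloor)$. Applying \eqref{M1} to $D_kx$ with $n=\lfloor l/k\rfloor$, we obtain, for $a,b$ as in \eqref{phi} and some $C$ independent of $x$,
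\begin{equation}\label{M2}
C^{-1}(l/k)^aM(D_kx)\le M(D_lx)\le C(l/k)^bM(D_kx),\qquad k\le l.
\end{equation}

\section{An index formula for the set $\F(X)$.}

In this section and the next one, $X$ is an arbitrary subsymmetric sequence space with norm $\|\cdot\|$. We first show that three values of the sequence $\|D_kx\|$ are enough to detect $\ell^p$.

\begin{prop}\label{peak}
Suppose that for all $s$ in an infinite subset of $\N$ there are $\theta_s\in\R$ and $x_s\ne0$ such that, with $n=2^s$,
\begin{equation}\label{peak1}
\max\big(n^{\theta_s}\|x_s\|,\ n^{-\theta_s}\|D_{n^2}x_s\|\big)\le2\|D_nx_s\|.
\end{equation}
If $\theta_s\to\theta$, then $\theta\in\Sigma(X)$.
\end{prop}

\begin{proof}
Inequality \eqref{peak1} forces $-1/s\le\theta_s\le1+1/s$, so $0\le\theta\le1$.

Fix $s\ge2$ in the given set. For a finitely supported function $u$ on $\mathbb Q\cap(0,1)$, let $\tilde u$ be the string of its nonzero values, in the order of their arguments. Then $\|u\|_{(s)}:=\|\tilde u\otimes x_s\|$ is a lattice norm. The positive operator $Te_q:=e_{q/2}+e_{(q+1)/2}$ satisfies $\widetilde{Tu}=\tilde u\oplus\tilde u$. Put $S:=2^{-\theta_s}T$ and $e:=e_{1/2}$. By \eqref{peak1}, both $\|e\|_{(s)}$ and $\|S^{2s}e\|_{(s)}$ are at most $2\|S^se\|_{(s)}$. The function $u:=(I+S+\dots+S^{s-1})^2e$ satisfies
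$$u\ge(s-1)S^se,\qquad(I-S)^2u=e-2S^se+S^{2s}e.$$
Therefore $\|(I-S)^2u\|_{(s)}\le\delta_s^2\|u\|_{(s)}$, where $\delta_s:=(6/(s-1))^{1/2}$. Normalizing either $u$ or $(I-S)u$, we find $v$ with $\|v\|_{(s)}=1$ and $\|(I-S)v\|_{(s)}\le\delta_s$.

Let $g_s:=\tilde v\otimes x_s$, so that $\|g_s\|=1$. List the values of $v$ and $Tv$ over the union of their supports. The triangle inequality then gives, for all strings $y,z$ and all $t\in\R$,
\begin{equation}\label{replace}
\big|\,\|y\oplus tg_s\oplus tg_s\oplus z\|-\|y\oplus2^{\theta_s}tg_s\oplus z\|\,\big|\le2^{\theta_s}\delta_s|t|.
\end{equation}

Now let $\|\xi\|_E:=\lim_s\|\xi\otimes g_s\|$, the limit being taken along a free ultrafilter. This norm defines a subsymmetric sequence space $E$. All the norms $\xi\mapsto\|\xi\otimes g_s\|$ lie between $\|\xi\|_\infty$ and $\|\xi\|_1$, so the convergence is uniform on the unit sphere of each $\R^m$. Since $\otimes$ is associative, it follows that $\F(E)\subset\F(X)$.

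By \eqref{replace}, the $E$-norm does not change when an entry $2^\theta t$ is replaced by two adjacent entries $t$. In particular $\phi_E(2^k)=2^{k\theta}$, whence $m^\theta/2\le\phi_E(m)\le2m^\theta$ for all $m$. Put $p:=1/\theta$. If $\theta=0$, then $\|\xi\|_E=\|\xi\|_\infty$. If $\theta>0$ and $\xi_i=2^{k_i\theta}$ with integers $k_i\ge0$, repeated replacement gives
$$\|\xi\|_E=\phi_E\Big(\sum_i2^{k_i}\Big),\qquad\text{while}\qquad\|\xi\|_p=\Big(\sum_i2^{k_i}\Big)^\theta.$$
After scaling, the moduli of the nonzero entries of any vector are within a factor $2$ of numbers of this form. So in both cases $\|\cdot\|_E$ is equivalent to $\|\cdot\|_p$, and therefore $\F(E)\subset\{p\}$. By Theorem \ref{Krivine}, $p\in\F(E)\subset\F(X)$.
\end{proof}

\begin{prop}\label{gap}
Let $a\le b$ be real numbers with $[a,b]\cap\Sigma(X)=\emptyset$. Then there is $C$ such that for all $x$ and all $m,n\in\N$
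\begin{equation}\label{gap1}
\|D_mx\|\le C\max\big(m^a\|x\|,\ n^{-b}\|D_{mn}x\|\big).
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{peak} and the compactness of $[a,b]$, there is $s\in\N$ such that, with $d=2^s$,
\begin{equation}\label{gap2}
2\|D_dy\|<\max\big(d^\theta\|y\|,\ d^{-\theta}\|D_{d^2}y\|\big),\qquad y\ne0,\ \theta\in[a,b].
\end{equation}
Fix $x\ne0$ and put $u_k:=\log_d\Delta_d(D_{d^k}x)$ for $k\ge0$. For $y=D_{d^k}x$, \eqref{gap2} says that each $\theta\in[a,b]$ satisfies $u_k<\theta-1/s$ or $u_{k+1}>\theta+1/s$. Taking $\theta=\min(u_k,b)$, we see that
$$u_k\ge a\quad\Longrightarrow\quad u_{k+1}>\min(u_k,b)+1/s.$$
Let $k_0$ be the first $k$ with $u_k\ge a$, and let $k_0=\infty$ if there is none. Then $u_k\ge a$ for all $k\ge k_0$, and $u_k\ge b$ for all but at most $\kappa:=\lceil s(b-a)\rceil$ of these $k$.

Let $m=d^i$ and $n=d^j$. If $i\le k_0$, then $\|D_mx\|\le m^a\|x\|$. If $i>k_0$, then
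$$\|D_{mn}x\|=d^{u_i+\dots+u_{i+j-1}}\|D_mx\|\ge d^{-\kappa(b-a)}n^b\|D_mx\|.$$
This proves \eqref{gap1} for powers of $d$. Rounding arbitrary $m,n$ down to powers of $d$ changes each term of \eqref{gap1} by a factor bounded in terms of $d,a,b$ only.
\end{proof}

\begin{theor}\label{formula}
For every subsymmetric sequence space $X$ and every $\theta\in\R$,
\begin{equation}\label{dist}
\lim_{n\to\infty}\frac{\log\rho^X_n(\theta)}{\log n}=\dist(\theta,\Sigma(X)).
\end{equation}
Moreover, for $1\le p\le\infty$ the following conditions are equivalent:

(a) $p\in\F(X)$;

(b) $p\in\F_c(X)$;

(c) $\sup_n\rho^X_n(1/p)<\infty$.
\end{theor}

\begin{proof}
Taking $k=n$ in \eqref{rho} shows that $\rho_n^X(\theta)\ge1$. If $\theta'\in\Sigma(X)$, the vectors from Definition \ref{def1}, with $n^2$ in place of $n$, give $\rho_n^X(\theta)\le n^{|\theta-\theta'|}$. If $0<\delta<\dist(\theta,\Sigma(X))$, then \eqref{gap1} with $a=\theta-\delta$, $b=\theta+\delta$ and $m=n$ gives $\rho_n^X(\theta)\ge C^{-1}n^\delta$. These estimates prove \eqref{dist}.

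The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are immediate from the definitions. Since $\Sigma(X)$ is closed, (c)$\Rightarrow$(a) follows from \eqref{dist}.
\end{proof}

\section{The position of $\F(X)$ in the Boyd interval.}

A {\it gap} of a closed subset of $\R$ is a bounded component of its complement.

\begin{theor}\label{structure}
For every subsymmetric sequence space $X$ we have:

(i) $\min\Sigma(X)=\alpha_X$;

(ii) $\Sigma(X)\cap[\mu_X,1]=[\mu_X,\beta_X]$;

(iii) every gap of $\Sigma(X)$ has length at most $\gamma_X$.
\end{theor}

\begin{proof}
Write $\phi=\phi_X$. We use \eqref{trivial} throughout.

(i) Let $-1\le b<\min\Sigma(X)$. Apply \eqref{gap1} with $a=-1$ and a fixed $m>C$. Since $Cm^{-1}\|x\|<\|x\|\le\|D_mx\|$ for $x\neq0$, we get
$$\|x\|\le Cn^{-b}\|D_{mn}x\|\le Cmn^{-b}\|D_nx\|.$$
Hence $\alpha_X\ge b$, and so $\alpha_X\ge\min\Sigma(X)$.

(ii) Let $\theta\ge\mu_X$ and $\theta\notin\Sigma(X)$. We must show that $\theta>\beta_X$. Choose $a<\theta<b$ with $[a,b]\cap\Sigma(X)=\emptyset$. We claim that
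\begin{equation}\label{liminf}
\liminf_{n\to\infty}n^{-b}\phi(n)=0.
\end{equation}
Otherwise $\phi(n)\ge cn^b$ for some $c>0$ and all $n$. Then there is $m_0$ with $\phi(m)>Cm^a$ for $m\ge m_0$. For such $m$, \eqref{gap1} with $x=e_1$ yields $\phi(mn)/\phi(m)\ge C^{-1}n^b$. For $m<m_0$ we have $\phi(mn)/\phi(m)\ge cn^b/m_0$. Thus $\mu_X\ge b>\theta$, a contradiction.

For fixed $x$ and $m$ we have $\|D_{mn}x\|\le m\|x\|_1\phi(n)$. Letting $n\to\infty$ in \eqref{gap1} along a sequence provided by \eqref{liminf}, we obtain $\|D_mx\|\le Cm^a\|x\|$. So $\beta_X\le a<\theta$.

(iii) Suppose that $(a_0,b_0)$ is a gap with $b_0-a_0>\gamma_X$. By (ii), $b_0\le\mu_X$. Choose $\gamma>\gamma_X$ and $a,b,c$ with
$$a_0<a<c<b-\gamma<b<b_0.$$
Let $C$ be so large that \eqref{gap1} holds for $[a,b]$ and $\phi(k)\le Cn^{-b}\phi(kn)$ for all $k,n$. Fix $n\ge2$ so large that $n^c>Cn^a$, that $\Delta_n(x)\le n^\gamma\Delta_n(y)$ for all equimeasurable $x,y\ne0$, and that
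\begin{equation}\label{choice}
2C\big(n^{\gamma-b}+(\log_2n+3)n^{-b}\big)\le n^{-c}.
\end{equation}
We prove, by induction on the number of nonzero entries of $x$, that
\begin{equation}\label{ind}
\|x\|\le n^{-c}\|D_nx\|.
\end{equation}
Iterating \eqref{ind} gives $\alpha_X\ge c>a_0$, which is impossible since $a_0\in\Sigma(X)$.

We may assume that $x\ge0$ and $x\ne0$. Round each nonzero entry of $x$ down to an integer power of $2$. Suppose that the value $2^k$ then occurs $q_kn+r_k$ times, where $0\le r_k<n$. Split the rounded vector into disjoint parts $y$ and $h$, which contain the value $2^k$ exactly $q_kn$ and $r_k$ times respectively. Then $0\le y,h\le x$ and $\|x\|\le2(\|y\|+\|h\|)$.

If $y\ne0$, it is equimeasurable with $D_nz$ for some $z$ having fewer nonzero entries than $x$. By the induction hypothesis, $\|D_nz\|\ge n^c\|z\|>Cn^a\|z\|$. So \eqref{gap1} with $m=n$ gives $\Delta_n(D_nz)\ge C^{-1}n^b$. Hence $\Delta_n(y)\ge C^{-1}n^{b-\gamma}$, and
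$$\|y\|\le Cn^{\gamma-b}\|D_nx\|.$$

If $h\ne0$, let $A:=\max\{2^k\phi(r_k):r_k>0\}$ and let $k_1$ be the largest $k$ with $r_k>0$. Then $2^{k_1}\le A$, so
$$\|h\|\le\sum_{k\le k_1}\min(A,2^kn)\le A\sum_{i=0}^\infty\min(1,2^{-i}n)\le(\log_2n+3)A.$$
Moreover, $2^k\phi(r_k)\le Cn^{-b}2^k\phi(nr_k)\le Cn^{-b}\|D_nx\|$ whenever $r_k>0$, that is, $A\le Cn^{-b}\|D_nx\|$. Adding the estimates for $y$ and $h$ and using \eqref{choice}, we get \eqref{ind}.
\end{proof}

\begin{cor}\label{interval}
If $\alpha_X=\mu_X$ or $\gamma_X=0$, then
$$\F(X)=\F_c(X)=[1/\beta_X,1/\alpha_X].$$
\end{cor}

Whatever is missing from the Boyd interval appears in the dual. Let $X'$ be the closed span of the coordinate functionals in $X^*$. It is again a subsymmetric sequence space.

\begin{cor}
If $p\in[1/\beta_X,1/\alpha_X]$ and $1/p+1/p'=1$, then $p\in\F(X)$ or $p'\in\F(X')$.
\end{cor}

\begin{proof}
By \eqref{cyclic}, $n\le\phi_X(n)\phi_{X'}(n)\le2n$, so $\mu_{X'}=1-\nu_X\le1-\mu_X$. If $\|x\|_X=1$ and $f$ is a norming functional supported in the support of $x$, then $n\le\|D_nx\|_X\|D_nf\|_{X'}$. Thus $\beta_{X'}\ge1-\alpha_X$. By Theorem \ref{structure}(ii), $\Sigma(X)\supset[\mu_X,\beta_X]$ and $\Sigma(X')\supset[1-\mu_X,1-\alpha_X]$.
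\end{proof}

\section{Spaces with a given fundamental function and a given set $\F(X)$.}

If $\phi_X$ is bounded, then $X=c_0$. If $\inf_n\phi_X(n)/n>0$, then $X=\ell^1$ by \eqref{cyclic}. The next theorem covers all the other fundamental functions.

\begin{theor}\label{real}
Let $\phi$ be quasi-concave, with $\phi(n)\to\infty$ and $\phi(n)/n\to0$. For $\Sigma\subset[0,1]$ the following conditions are equivalent:

(a) $\Sigma=\Sigma(X)$ for a subsymmetric sequence space $X$ with $\phi_X=\phi$;

(b) $\Sigma$ is closed, and $\Sigma\cap[\mu_\phi,1]=[\mu_\phi,\beta]$ for some $\beta\in[\nu_\phi,1]$.

\noindent Moreover, the space in (a) can be chosen so that $\F_e(X)=\F(X)$.
\end{theor}

Fix such a $\phi$, its indices $\mu,\nu$ and its Marcinkiewicz norm $M$. We say that a pair $(a,b)$ is of the {\it first kind} if $0<a=b<\mu$, and of the {\it second kind} if $a\in\{0\}\cup(0,\mu)$ and $\nu<b\le1$. The space will be assembled from the following norms.

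\begin{lemma}\label{block}
Let $(a,b)$ be a pair of either kind, $0<\varepsilon\le1$ and $R\in\N$. Let $P$ be zero or a subsymmetric norm with $P(\one_n)=o(\phi(n))$. Then there are a subsymmetric norm $N$ and a vector $y$ with the following properties.

(i) $N(\one_n)\le\varepsilon\phi(n)$ for all $n$, $N(\one_n)=o(\phi(n))$, and $N\le KM$ for some constant $K$.

(ii) $M(y)\le4$, $P(y)\le1$, $N(y)\ge R$, and $N(D_ny)\ge\frac12n^bN(y)$ for $n\le R$.

(iii) If the pair is of the first kind and $p=1/b$, then for every $z=x_1\oplus\dots\oplus x_n$
\begin{equation}\label{lower}
N(z)^p\ge\sum_{i=1}^nN(x_i)^p.
\end{equation}
If, in addition, the $x_i$ are equimeasurable, then
\begin{equation}\label{upper}
N(z)\le2\Big(\sum_{i=1}^nN(x_i)^p\Big)^{1/p}+\varepsilon M(z).
\end{equation}

(iv) If the pair is of the second kind, then $N$ is symmetric and $n^aN(x)\le N(D_nx)\le n^bN(x)$ for all $x$ and $n$.
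\end{lemma}

\begin{proof}
Let $m$ be a large integer, depending only on $\phi,a,b,\varepsilon,R$. Choose integers $l_1<\dots<l_m$ successively so large that
$$P(\one_{l_i})\le\frac{\phi(l_i)}m,\qquad\phi(l_{i+1})\ge2\phi(l_i),\qquad\frac{\phi(l_{i+1})}{l_{i+1}}\le\frac{\phi(l_i)}{2l_i},$$
and put
$$y:=\frac{\one_{l_1}}{\phi(l_1)}\oplus\dots\oplus\frac{\one_{l_m}}{\phi(l_m)}.$$
Then $P(y)\le1$. Also $M(y)\le4$, since for every $k$
$$\phi(k)y^{**}(k)\le\sum_{l_i\ge k}\frac{\phi(k)}{\phi(l_i)}+\sum_{l_i<k}\frac{\phi(k)/k}{\phi(l_i)/l_i}\le2+2.$$
The constants $C_0$ and $C_1$ below depend only on $\phi,a,b$.

\smallskip
{\it Pairs of the first kind.} Put
$$L(x):=\max_{i\le m}\phi(l_i)x^{**}(l_i),\qquad V(x):=\sup\Big(\sum_rL(x\chi_{I_r})^p\Big)^{1/p},$$
where the supremum is over all finite families of disjoint intervals $I_r\subset\N$. Then $L\le M$, and $V$ is a subsymmetric norm satisfying \eqref{lower}. In particular, $V(y)\ge m^{1/p}$ and $V(D_ny)\ge n^bV(y)$. By \eqref{M2} with $a=1/p$, there is $C_0$ such that
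\begin{equation}\label{sum}
\Big(\sum_rM(D_{k_r}x)^p\Big)^{1/p}\le C_0M(D_nx)\qquad\text{whenever }\sum_rk_r\le n
\end{equation}
(here $D_0x:=0$). For $x=e_1$ this gives $V(\one_n)\le C_0\phi(n)$.

Next, $L(x)\le\phi(l_m)\|x\|_\infty$, so $V(x)\le\phi(l_m)\|x\|_p$. As $1/p<\mu$, we have $n^{1/p}=o(\phi(n))$ and $\sum_k\phi(k)^{-p}<\infty$. Since $x_k^*\le M(x)/\phi(k)$, it follows that $V(\one_n)=o(\phi(n))$ and that $V$ is dominated by a multiple of $M$.

Let $z=x_1\oplus\dots\oplus x_n$ with equimeasurable $x_i$, and let the $I_r$ be disjoint intervals. Each $z\chi_{I_r}$ consists of $k_r\ge0$ complete strings $x_i$ and two fragments $u_r,v_r$, possibly zero, each of which is an interval of a single $x_i$. Hence
$$L(z\chi_{I_r})\le L(u_r)+L(v_r)+M(D_{k_r}x_1).$$
All fragments are disjoint, so $\sum_r(L(u_r)^p+L(v_r)^p)\le\sum_iV(x_i)^p$. Also $\sum_rk_r\le n$. By Minkowski's inequality and \eqref{sum},
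\begin{equation}\label{Vupper}
V(z)\le2\Big(\sum_iV(x_i)^p\Big)^{1/p}+C_0M(z).
\end{equation}
Thus $N:=\varepsilon V/C_0$ has all the required properties once $\varepsilon m^{1/p}\ge C_0R$.

\smallskip
{\it Pairs of the second kind.} Put $w(t):=\min(t^a,t^b)$ and
$$g(k,l):=\frac{\phi(l)}{\phi(k)}\,w(k/l).$$
By \eqref{phi}, $g\le C_1$ for some $C_1$. Since $k^a=o(\phi(k))$ and $\phi(l)=o(l^b)$, $g$ tends to $0$ when either variable tends to infinity and the other is fixed. So we may require in addition that $g(k,l_i)\le m^{-2}$ whenever $k\le l_{i-1}$ or $k\ge l_{i+1}$, where $l_0:=0$ and $l_{m+1}:=\infty$. Define
$$U(x):=\sup_{t>0}\,w(t)\sum_{i=1}^m\phi(l_i)x^{**}(tRl_i).$$
As $w(t)$ is nondecreasing and $w(t)/t$ is nonincreasing, we have $w(t)\min(1,s/t)\le w(s)$ for all $s,t>0$. Therefore
\begin{equation}\label{Uone}
U(\one_k)\le\sum_{i=1}^m\phi(l_i)\,w\Big(\frac k{Rl_i}\Big)\le\phi(k)\sum_{i=1}^mg(k,l_i).
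\end{equation}
For each $k$, at most two terms of the last sum exceed $m^{-2}$. Hence $U$ is a finite symmetric norm, $U(\one_k)\le(2C_1+1)\phi(k)$, and $U(\one_k)=o(\phi(k))$. Furthermore, $U(x)\le\sum_i\phi(l_i)\sup_{s>0}s^ax^{**}(s)$, which by \eqref{phi} is at most a constant multiple of $M(x)$.

A change of variable gives
$$U(D_nx)=\sup_{t>0}\,w(nt)\sum_{i=1}^m\phi(l_i)x^{**}(tRl_i).$$
Since $n^aw(t)\le w(nt)\le n^bw(t)$, the norm $U$ satisfies (iv). Taking $x=y$ and $t=1/R$, we get $U(D_ny)\ge m(n/R)^b$ for $n\le R$. On the other hand, if $m\ge R$, the first inequality in \eqref{Uone} gives
$$U(y)\le mw(1/R)+\sum_{i\ne j}g(l_j,l_i)\le mR^{-b}+1\le2mR^{-b}.$$
So $U(y)\ge m/R$ and $U(D_ny)\ge\frac12n^bU(y)$ for $n\le R$. The norm $N:=\varepsilon U/(2C_1+1)$ has all the required properties once $\varepsilon m\ge(2C_1+1)R^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
The implication (a)$\Rightarrow$(b) follows from Theorem \ref{structure}(ii). Assume (b).

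\smallskip
{\it The construction.} If $\mu>0$, take a sequence of pairs $(b,b)$ of the first kind such that the set of cluster points of the numbers $b$ is exactly $\Sigma\cap[0,\mu]$. If $\beta>\nu$, take the pairs $((1-1/i)\mu,\beta)$, $i\in\N$, which are of the second kind. Merge the chosen pairs into one sequence $(a_j,b_j)$, and let $J_1,J_2$ be the index sets of the two kinds. (If $\mu=0$ and $\beta=\nu$, both sets are empty, and the norm below is just $M$.) Every neighbourhood of $\Sigma$ contains $[a_j,b_j]$ for all but finitely many $j$.

Construct $N_j$ and $y_j$ inductively, applying Lemma \ref{block} to $(a_j,b_j)$ with
$$R=10j,\qquad P=\sum_{i<j}N_i,\qquad\varepsilon=\varepsilon_j:=\frac{2^{-j}}{\max(1,\|y_1\|_1,\dots,\|y_{j-1}\|_1)}.$$
Since $N_i(x)\le\varepsilon_i\|x\|_1$, we have
\begin{equation}\label{small}
\sum_{i\ne j}N_i(y_j)\le2.
\end{equation}
For $j\in J_1$ let $p_j:=1/b_j$. For $J\subset J_1$ put
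$$W_J(x):=\inf\Big\{\lambda>0:\ \sum_{j\in J}\big(N_j(x)/\lambda\big)^{p_j}\le1\Big\}.$$
This is the Luxemburg norm of the sequence $(N_j(x))_{j\in J}$, so it lies between the supremum and the sum of that sequence. Let $X$ be the completion of $c_{00}$ under
$$\|x\|:=\max\Big(M(x),\ W_{J_1}(x),\ \sup_{j\in J_2}N_j(x)\Big).$$
We have $\sum_jN_j(\one_n)\le\phi(n)=M(\one_n)$. Hence $X$ is a subsymmetric sequence space with $\phi_X=\phi$.

\smallskip
{\it The inclusion $\Sigma\subset\Sigma(X)$.} Let $n\le j$. By Lemma \ref{block}, $N_j(D_ny_j)\le2n^{b_j}N_j(y_j)+4n$ for pairs of both kinds. Together with \eqref{small}, $M(y_j)\le4$ and $N_j(y_j)\ge10j$, this gives
$$\tfrac12n^{b_j}N_j(y_j)\le\|D_ny_j\|\le N_j(D_ny_j)+6n\le3n^{b_j}N_j(y_j).$$
Consequently, if $\theta$ is a cluster point of $(b_j)$, then $\rho^X_n(\theta)\le6$ for all $n$, and $\theta\in\Sigma(X)$ by Theorem \ref{formula}. Thus $\Sigma\cap[0,\mu)\subset\Sigma(X)$ and $\beta_X\ge\beta$ (the latter is automatic if $\beta=\nu$). Theorem \ref{structure}(ii) now gives $[\mu,\beta]\subset\Sigma(X)$.

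\smallskip
{\it The reverse inclusion.} It remains to show that $p\in\F_e(X)$ implies $\theta:=1/p\in\Sigma$. Suppose not, and fix $0<\delta<\dist(\theta,\Sigma)$. There is $j_0$ such that each $j>j_0$ satisfies either $a_j\ge\theta+\delta$ or $b_j\le\theta-\delta$. Let $J_+$ and $J_-$ consist of the $j\in J_1$, $j>j_0$, which satisfy the first and the second condition respectively.

Given $n$, take equimeasurable $x_1,\dots,x_{n^2}$ satisfying \eqref{rep} on $\R^{n^2}$, with $C$ independent of $n$. Divide them into $n$ consecutive groups of $n$. Let $z_k$ be the concatenation of the $k$th group, and let $z:=z_1\oplus\dots\oplus z_n$. Then
\begin{equation}\label{three}
\|x_i\|\le C,\qquad\|z_k\|\ge C^{-1}n^\theta,\qquad\|z\|\le Cn^{2\theta}.
\end{equation}
Put $\lambda:=Cn^{\theta-\delta}$. Let $j\in J_2$, $j>j_0$. By Lemma \ref{block}(iv),
$$N_j(z_k)\le\min\big(n^{b_j}N_j(x_1),\ n^{-a_j}N_j(z)\big)\le\lambda\qquad\text{for all }k.$$
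Since $[\mu,\nu]\subset\Sigma$, either $\theta+\delta<\mu$ or $\theta-\delta>\nu$. The same argument, based on \eqref{M2}, shows that $M(z_k)\le C'\lambda$ for all $k$, with $C'$ independent of $n$.

For $j\in J_+$ we have $(\theta+\delta)p_j\le1$. So, by \eqref{lower} and \eqref{three},
$$\sum_{k=1}^n\sum_{j\in J_+}\Big(\frac{N_j(z_k)}\lambda\Big)^{p_j}\le\sum_{j\in J_+}n^{(\theta+\delta)p_j}\Big(\frac{N_j(z)}{Cn^{2\theta}}\Big)^{p_j}\le n.$$
Hence we can fix $k$ with $W_{J_+}(z_k)\le\lambda$.

For $j\in J_-$ we have $(\theta-\delta)p_j\ge1$. Put $t_j:=(\sum_iN_j(x_i)^{p_j})^{1/p_j}$, where $i$ runs over the $k$th group. Then
$$\sum_{j\in J_-}\Big(\frac{t_j}\lambda\Big)^{p_j}\le\frac1n\sum_i\sum_{j\in J_-}\Big(\frac{N_j(x_i)}C\Big)^{p_j}\le1.$$
By \eqref{upper}, $N_j(z_k)\le2t_j+\varepsilon_jM(z_k)$. As $\sum_j\varepsilon_j\le1$, we get $W_{J_-}(z_k)\le2\lambda+M(z_k)$.

Finally, the finitely many norms $N_j$ with $j\le j_0$ are dominated by a multiple of $M$. Altogether $\|z_k\|\le C''n^{\theta-\delta}$, with $C''$ independent of $n$. For large $n$ this contradicts \eqref{three}.
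\end{proof}

\section{Arbitrary closed sets and uniformly convex spaces.}

\subsection{A space with two exponents.}
Let $1<r<q<\infty$ and $\phi(n)=n^{1/r}$. The norm \eqref{example} is the norm $V$ from the proof of Lemma \ref{block}, with $p=q$ and with $M$ in place of $L$. It dominates $M$, and the proofs of \eqref{lower} and \eqref{Vupper} apply to it unchanged. With \eqref{M1} they give
$$\|D_nx\|\asymp\max\big(n^{1/q}\|x\|,\ n^{1/r}M(x)\big),$$
with constants independent of $x$ and $n$. The ratio $M(x)/\|x\|$ equals $1$ for $x=e_1$, and it is at most $4m^{-1/q}$ for the vector $y$ of that proof. So $\rho^X_n(\theta)$ is bounded in $n$ exactly when $\theta\in\{1/q,1/r\}$, and $\F(X)=\{r,q\}$ by Theorem \ref{formula}.

Here the gap has length $\beta_X-\alpha_X\ge\gamma_X$. Hence the bound in Theorem \ref{structure}(iii) is attained, and its value may be any number in $(0,1)$.

\subsection{All possible sets.}

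\begin{theor}\label{all}
A set $F\subset[1,\infty]$ equals $\F(X)$ for some subsymmetric sequence space $X$ if and only if it is nonempty and closed. The space can be chosen uniformly convex if and only if, in addition, $F\subset(1,\infty)$.
\end{theor}

\begin{proof}
We know that $\F(X)$ is nonempty and closed. A uniformly convex space does not contain almost isometric copies of $\ell^1_2$ or $\ell^\infty_2$. So the conditions are necessary.

Let $\Sigma:=\{1/p:p\in F\}$ and $\beta:=\max\Sigma$. If $\beta=0$, take $c_0$. Otherwise apply Theorem \ref{real}, with $\phi(n)=n^\beta$ if $\beta<1$ and $\phi(n)=n/(1+\ln n)$ if $\beta=1$. This proves the first assertion.

Now let $\Sigma\subset(0,1)$. For small $\eta\in(0,1)$ we can write $\Sigma=(1-\eta)\Sigma_1+\eta/2$, with $\Sigma_1\subset(0,1)$ compact. Let $X$ be the space constructed in Theorem \ref{real} for $\Sigma_1$ and $\phi(n)=n^{\max\Sigma_1}$. In this case $J_2=\emptyset$.

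We need an averaging property of $X$. Let $x=x_1\oplus\dots\oplus x_k$, where the $x_i$ have equal length, and let $\bar x:=k^{-1}\sum_ix_i$. By symmetry and convexity, $M(D_k\bar x)\le M(x)$. By \eqref{lower} and H\"older's inequality, $k^{1/p_j}N_j(\bar x)\le N_j(x)$. So \eqref{upper} gives $N_j(D_k\bar x)\le2N_j(x)+\varepsilon_jM(x)$, and therefore
\begin{equation}\label{average}
\|D_k\bar x\|_X\le3\|x\|_X.
\end{equation}

For $z\in c_{00}$ and $k\in\N$ put
$$G_k(z):=\inf\big\{\|D_kx\|_X^{1-\eta}\|h\|_2^\eta:\ x,h\ge0,\ |z|\le x^{1-\eta}h^\eta\big\}.$$
The completion $Z$ of $c_{00}$ under $G_1$ is the Calder\'on product $X^{1-\eta}(\ell^2)^\eta$, and it is a subsymmetric sequence space. Such a product is $2/(2-\eta)$-convex and $2/\eta$-concave with constants $1$ (see \cite{Pis}). Hence it is uniformly convex \cite[Theorem 1.f.1]{LT2}. We claim that
\begin{equation}\label{G}
\tfrac13k^{\eta/2}G_k(z)\le\|D_kz\|_Z\le k^{\eta/2}G_k(z).
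\end{equation}
The right inequality follows by applying $D_k$ to a factorization of $z$. For the left one, let $D_k|z|\le x^{1-\eta}h^\eta$, and cut $x$ and $h$ into $k$ pieces of the length of $z$. By H\"older's inequality the means of these pieces satisfy $|z|\le\bar x^{1-\eta}\bar h^\eta$. It remains to use \eqref{average} and $\|\bar h\|_2\le k^{-1/2}\|h\|_2$.

Fix $\theta\in\R$ and $n\in\N$. Write $\rho:=\rho_n^X(\theta)$, and let $k$ range over $\{1,n,n^2\}$. By \eqref{G}, $\rho_n^Z((1-\eta)\theta+\eta/2)$ is within a factor $3$ of
$$\tilde\rho:=\inf_{z\ne0}\max_k\Big(\frac nk\Big)^{(1-\eta)\theta}\frac{G_k(z)}{G_n(z)}.$$
We show that
\begin{equation}\label{compare}
\tfrac13\rho^{1-\eta}\le\tilde\rho\le\rho^{1-\eta}.
\end{equation}

Let $z\ne0$, and take factorizations $|z|\le x_k^{1-\eta}h_k^\eta$ with $\|h_k\|_2=1$. Put $x:=\min_kx_k$ and $h:=\max_kh_k$. Then $|z|\le x^{1-\eta}h^\eta$ and $\|h\|_2\le3$, so
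$$\rho^{1-\eta}G_n(z)\le3\big(\rho\|D_nx\|_X\big)^{1-\eta}\le3\max_k\big((n/k)^\theta\|D_kx_k\|_X\big)^{1-\eta}.$$
Taking the infimum over the factorizations gives the left inequality in \eqref{compare}.

Conversely, let $x\ge0$, $x\ne0$. By the Hahn--Banach theorem there is $f\ge0$ such that $\langle f,x\rangle=1$ and $\langle f,x'\rangle\le\|D_nx'\|_X/\|D_nx\|_X$ for all $x'$. Put $h:=(fx)^{1/2}$ and $z:=x^{1-\eta}h^\eta$. Then $\|h\|_2=1$, so $G_k(z)\le\|D_kx\|_X^{1-\eta}$ for each $k$. If $z\le(x')^{1-\eta}(h')^\eta$, then
$$1=\sum_iz_if_i^{1-\eta}h_i^\eta\le\sum_i(f_ix_i')^{1-\eta}(h_ih_i')^\eta\le\langle f,x'\rangle^{1-\eta}\|h'\|_2^\eta.$$
Hence $G_n(z)\ge\|D_nx\|_X^{1-\eta}$, and the right inequality in \eqref{compare} follows.

By \eqref{compare} and \eqref{dist}, $\Sigma(Z)=(1-\eta)\Sigma(X)+\eta/2=\Sigma$, that is, $\F(Z)=F$.
\end{proof}

\end{document}
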